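\documentclass[12pt]{article}
\title{Even Wronskians and the Lagrangian Grassmannian:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\pol}[1]{\CC_{#1}[z]}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\mathrm{LG}(n)}
\newcommand{\SYT}{\mathsf{SYT}}
\newcommand{\DST}{\mathsf{DST}}
\newcommand{\AST}{\mathsf{AST}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bolda}{\mathbf{a}}
\newcommand{\boldb}{\mathbf{b}}
\newcommand{\cDelta}{\overline{\Delta}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\tab}[6]{\begin{array}{|c|c|c|}\hline
  #1&#2&#3\\ \hline #4&#5&#6\\ \hline\end{array}}
\DeclareMathOperator{\ord}{ord}

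\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}
\maketitle

\begin{abstract}
Purbhoo found a copy of the Lagrangian Grassmannian in $\Gr(n,2n{+}1)$
on which all Wronskians are even, and showed that its points are the
ones labelled by symmetrical tableaux when the roots of the Wronskian
lie on a circle.  We give a short proof of this theorem.  The
symplectic form is obtained from the classical pairing of polynomials
and the operator $z\frac{d}{dz}-n$, and evenness is read off from
orders of vanishing.  The points with symmetrical labels are produced
by splitting off roots in pairs.  No cohomology or enumeration formula
is needed.
\end{abstract}


\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{Pur-LG},
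which uses Young tableaux to recognize the points of a Lagrangian
Grassmannian in the fibres of the Wronski map.  We begin with the two
families of tableaux involved.

Fix $n \geq 1$, and put $M := \frac{n(n+1)}{2}$.  Let $R$ be the
rectangle with $n$ rows and $n+1$ columns, and let $\SYT(R)$ be the set
of its standard fillings by $1, \dots, 2M$.  The box in row $i$ and
column $j$ is written $(i,j)$.  For $i \geq j$, we call the boxes
$(i,j)$ and $(j,i+1)$ \defn{partners}; every box of $R$ has exactly one
partner.  A tableau is \defn{diagonally symmetrical} if the entries
$2k-1$ and $2k$ occupy partner boxes, for every $k \leq M$.  It is
\defn{antidiagonally symmetrical} if, whenever an entry $k \leq M$ is
in box $(i,j)$, the entry $2M+1-k$ is in box $(n+1-j,\,n+2-i)$.  These
two subsets of $\SYT(R)$ are denoted $\DST(R)$ and $\AST(R)$; see
Figure~\ref{fig:tableaux}.

\begin{figure}[tb]
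\[
\tab123456 \quad \tab124356 \qquad\qquad \tab125346 \quad \tab134256
\]
\caption{The sets $\DST(R)$ (left) and $\AST(R)$ (right) for $n=2$.}
\label{fig:tableaux}
\end{figure}

Write $\pol{m}$ for the space of polynomials of degree at most $m$, and
$X$ for the Grassmannian $\Gr(n,\pol{2n})$.  The Wronskian of a basis
of $x \in X$ is a polynomial $\Wr(x;z) \in \pol{2M}$, determined by $x$
up to a scalar.  Eisenbud and Harris \cite{EH} showed that the resulting
map $\Wr : X \to \PP(\pol{2M})$ is finite.  By work of Eremenko and
Gabrielov \cite{EG}, Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2},
and Purbhoo \cite{Pur-Gr}, the fibre over a polynomial with all of its
roots on a circle consists of points $x_T$ labelled by the tableaux
$T \in \SYT(R)$.  Purbhoo used these labels to describe the orthogonal
Grassmannian in $X$ \cite{Pur-OG,Pur-shifted}, and then proved the
following result for the Lagrangian Grassmannian $\LG$.

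\begin{theorem}[{Purbhoo \cite[Theorem 1.2]{Pur-LG}}]
\label{thm:main}
The Grassmannian $X$ contains a subvariety $\Omega \cong \LG$ for which
the following hold.
\begin{enumerate}[(i)]
\item Every point of $\Omega$ has an even Wronskian.
\item Let $x \in X$ have an even Wronskian, with all roots on a circle
through $0$ and $\infty$.  Then $x$ lies in $\Omega$ exactly when it is
$x_T$ for some $T \in \DST(R)$.
\item Let $x \in X$ have an even Wronskian, with all roots on a circle
avoiding $0$ and $\infty$.  Then $x$ lies in $\Omega$ exactly when it
is $x_T$ for some $T \in \AST(R)$.
\end{enumerate}
\end{theorem}

Repeated roots are allowed.  As in \cite{Pur-LG}, the circle is
understood to be stable under $z \mapsto -z$, which is automatic when
there are three distinct roots.  We use the labelling conventions of
that paper.

The original proof has two substantial parts.  The first constructs a
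family of flags in a hyperplane of $\pol{2n}$, proves by a generating
function calculation that they are orthogonal in pairs, and compares
the Schubert cells of two Grassmannians
\cite[Lemmas 3.1--3.4]{Pur-LG}.  The second counts the points of
$\Omega$ in a fibre, once for each kind of tableau.  It uses an
explicit point of $\Omega$, Kleiman's theorem, the restriction map
$H^*(X) \to H^*(\Omega)$, the Chevalley formula for $\LG$, and a
Lagrangian version of the Mukhin--Tarasov--Varchenko transversality
theorem \cite[Lemmas 3.5--3.11]{Pur-LG}.

We replace each part by one lemma.  For the first, we observe that the
symplectic form comes from inverting the operator $z\frac{d}{dz}-n$,
which lowers positive orders of vanishing by one away from $0$ and
$\infty$.  This gives Lemma~\ref{lem:types} directly.  For the second,
Lemma~\ref{lem:split} shows that a pair of roots can be split off from
a multiple root, within $\Omega$, along every admissible change of
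shape.  Its proof is a dimension count and one Pl\"ucker relation, and
it serves for (ii) and (iii) together.  The Mukhin--Tarasov--Varchenko
theorem enters only through the definition of $x_T$.

The variety $\Omega$ and the statement of Lemma~\ref{lem:types} are
Purbhoo's, as is the way we deduce that the labels on $\Omega$ are
symmetrical.  Building up a fibre by splitting off one root at a time
is the method of Eremenko and Gabrielov \cite{EG}.  The Pl\"ucker
relation attached to two non-adjacent boxes has been used to study
$\Wr$ on $X$ in \cite{Pur-Gr,LP}.  No result of \cite{Pur-LG} is assumed.

Section~\ref{sec:background} fixes notation and recalls the labelling.
Section~\ref{sec:embedding} constructs $\Omega$ and proves
Theorem~\ref{thm:main}.  Section~\ref{sec:remarks} contains some
remarks, including an answer to the question in \cite{Pur-LG} of why
$\Omega$ exists.


\section{Background}
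\label{sec:background}

Everything in this section is known; see \cite[Section 2]{Pur-Gr} for
the facts about the Wronski map.

For $0 \neq f \in \pol{2n}$ and $a \in \CC$, let $\ord_a f$ be the
multiplicity of the factor $z+a$ in $f$, and put
$\ord_\infty f := 2n - \deg f$.  The non-zero elements of $x \in X$ have
exactly $n$ different orders at $a \in \CP^1$.  These form the set
\[
  J(\lambda) := \{\lambda^i + n - i \mid 1 \leq i \leq n\}
\]
for a unique partition
$\lambda = (\lambda^1 \geq \dots \geq \lambda^n) \subseteq R$.  We call
$\lambda_a(x) := \lambda$ the \defn{type} of $x$ at $a$.  The
\defn{Schubert variety}
$X_\mu(a) := \{x \in X \mid \lambda_a(x) \supseteq \mu\}$ is
irreducible, of codimension $|\mu|$.

For a multiset $\bolda$ of $2M$ points of $\CP^1$, let $X(\bolda)$ be
the fibre of $\Wr$ over $\prod_{a \in \bolda,\, a \neq \infty}(z+a)$.
We say $\bolda$ is \defn{even} if this polynomial is even.  A M\"obius
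transformation $\psi$ acts on $X$, in such a way that
$\psi X(\bolda) = X(\psi\bolda)$ and
$\lambda_{\psi(a)}(\psi x) = \lambda_a(x)$.

Given a basis of $x$, let $p_\nu(x)$ be the maximal minor of its matrix
of coefficients that uses the monomials $z^j$, $j \in J(\nu)$.  The
Wronskian of this basis is
\begin{equation}
\label{eqn:plucker}
  \Wr(x;z) = \sum_{\nu \subseteq R} q_\nu\, p_\nu(x)\, z^{|\nu|}\,,
\end{equation}
where the $q_\nu$ are positive constants.  If $\lambda = \lambda_0(x)$,
then $p_\lambda(x) \neq 0$, and $p_\nu(x) = 0$ unless
$\nu \supseteq \lambda$.  Using M\"obius transformations, it follows
that
\begin{equation}
\label{eqn:multiplicity}
  \text{for $x \in X(\bolda)$, the multiplicity of $a$ in $\bolda$ is
  $|\lambda_a(x)|$.}
\end{equation}

A partition $\lambda \subseteq R$ is a \defn{double} if it contains the
partner of each of its boxes.  Its size is then even.  In Frobenius
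notation $\lambda = (\alpha \mid \beta)$, the condition reads
$\alpha^i = \beta^i+1$ for all $i$.  The numbers $n+\alpha^i$ are the
elements of $J(\lambda)$ that are at least $n$, and the numbers
$n-1-\beta^i$ are the elements of $\{0,\dots,n-1\}$ missing from
$J(\lambda)$ \cite[I.(1.7)]{Mac}.  Since conjugation exchanges $\alpha$
and $\beta$, we have two criteria.
\begin{enumerate}
\item[(D)] If $J(\lambda)$ is disjoint from $2n - J(\lambda)$, then
$\lambda$ is a double.
\item[(C)] If $J(\lambda)$ and $2n-1-J(\mu)$ are disjoint subsets of
$\{0, \dots, 2n-1\}$, then $\lambda$ and $\mu$ are conjugate.
\end{enumerate}

We now recall the labelling.  Order $\RP^1$ by absolute value, breaking
ties by $b \prec -b$ for $0<b<\infty$.  A \defn{zone} is the set of all
multisets $\{b_1 \preceq \dots \preceq b_{2M}\}$ in $\RP^1$ with a
prescribed sequence of signs, where $0$ and $\infty$ count as having
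both signs.  Write $T_{\leq m}$ and $T_{>m}$ for the parts of a tableau
$T$ with entries at most $m$ and greater than $m$.

\begin{theorem}[{See \cite[Theorem 4]{Pur-shifted}}]
\label{thm:labels}
The points $x_T(\boldb) \in X(\boldb)$, for $T \in \SYT(R)$ and
$\boldb$ a multiset in $\RP^1$, have these properties.
\begin{enumerate}[(a)]
\item If $\boldb$ is a set, $T \mapsto x_T(\boldb)$ is a bijection
onto $X(\boldb)$.
\item The map $\boldb \mapsto x_T(\boldb)$ is continuous on each zone.
\item If $0$ has multiplicity $m$ in $\boldb$, then the type of
$x_T(\boldb)$ at $0$ is the shape of $T_{\leq m}$.  If $\infty$ has
multiplicity $m$, then the type at $\infty$ is the shape of $T_{>2M-m}$
turned through $180^\circ$.
\end{enumerate}
\end{theorem}

Let $\Gamma = -\Gamma$ be a circle.  Labels on $\Gamma$ are obtained
from a M\"obius transformation $\psi$ taking $\Gamma$ to $\RP^1$.  There
are two cases, and in each we also fix a number $L$ and signs
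$\epsilon_1, \dots, \epsilon_M$.
\begin{itemize}
\item \defn{Diagonal case.}  Here $\Gamma = \gamma\RP^1$, with
$|\gamma|=1$ and $0 < \arg\gamma \leq \pi$, and $\psi(a) := -a/\gamma$.
Thus $\psi(-a) = -\psi(a)$.  Put $L := \infty$ and $\epsilon_k := 1$.
\item \defn{Antidiagonal case.}  Here $\Gamma = \{|a| = \gamma\}$, with
$\gamma > 0$, and $\psi(a) := \frac{a-\gamma}{\sqrt{-1}\,(a+\gamma)}$.
Thus $\psi(-a) = -1/\psi(a)$.  Put $L := 1$; the signs are arbitrary
for now.
\end{itemize}
Let $\Delta := \{0 < t_1 < \dots < t_M < L\}$, and let $\cDelta$ be its
closure in $[0,\infty]^M$.  For $t \in \cDelta$, define the even
multiset
\[
  \bolda(t) := \{a_1, -a_1, \dots, a_M, -a_M\}\,,
  \qquad a_k := \psi^{-1}(\epsilon_k t_k)\,.
\]
For $t \in \Delta$ this is a set, and $\psi\bolda(t)$ stays in one zone
$Z$, whose signs are $(+,-,\dots,+,-)$ in the diagonal case and
$(\epsilon_1, \dots, \epsilon_M, -\epsilon_M, \dots, -\epsilon_1)$ in
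the antidiagonal case.  For such $t$, put
\begin{equation}
\label{eqn:sheet}
  x_T(t) := \psi^{-1} x_T(\psi\bolda(t)) \in X(\bolda(t))\,.
\end{equation}
This map extends continuously to $\cDelta$, because its limit points at
any boundary point form a connected subset of a finite fibre.  By
Theorem~\ref{thm:labels}(b), formula \eqref{eqn:sheet} remains valid
whenever $\psi\bolda(t) \in Z$.

Every even multiset $\bolda$ on $\Gamma$ is $\bolda(t)$ for some
$t \in \cDelta$ and some choice of signs.  In the diagonal case this is
clear.  In the antidiagonal case, list $\psi\bolda$ as
$b_1 \preceq \dots \preceq b_{2M}$.  The map $b \mapsto -1/b$ reverses
$\preceq$, so $b_{2M+1-k} = -1/b_k$.  We choose $\epsilon$ and $t$ so
that $b_k = \epsilon_k t_k$ for $k \leq M$; then $\psi\bolda \in Z$.
In both cases, $x_T(t)$ is the point called $x_T$ in
Theorem~\ref{thm:main}.  This agrees with \cite{Pur-LG}, whose
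Convention 2.6 is used in the diagonal case and Convention 2.4 in the
antidiagonal case.


\section{The embedding and its fibres}
\label{sec:embedding}

Consider the operator and the bilinear form on $\pol{2n}$ given by
\[
  Ef := zf' - nf\,,
  \qquad\qquad
  (f,g) := \sum_{m=0}^{2n} f^{(m)}(0)\, g^{(2n-m)}(0)\,.
\]
In the basis $e_k := z^{n+k}/(n+k)!$, $-n \leq k \leq n$, we have
$Ee_k = ke_k$, and $(e_k,e_l)$ is $1$ if $k+l=0$ and $0$ otherwise.
So $E$ has kernel $\CC z^n$, and its image $\VV$ is spanned by the
$e_k$ with $k \neq 0$.  As $(z^n, \VV) = 0$, the rule
\[
  [EF, g] := (F,g)\,, \qquad F \in \pol{2n},\ g \in \VV\,,
\]
defines a bilinear form on $\VV$.  Its only non-zero values on the
basis are $[e_k,e_{-k}] = 1/k$.  It is therefore symplectic, and it is
the form used in \cite{Pur-LG}.  Let $\Omega \subset X$ be the variety
of Lagrangian subspaces of $\VV$.  It is a copy of $\LG$, and so it is
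smooth and projective of dimension $M$.

\begin{lemma}
\label{lem:types}
Let $x \in \Omega$.  The types of $x$ at $0$ and $\infty$ are doubles.
For $a \in \CC^\times$, the types of $x$ at $a$ and $-a$ are conjugate.
\end{lemma}

\begin{proof}
For $F, g \in \pol{2n}$ and $a \in \CC$ we have
\[
  (F,g) = \sum_{m=0}^{2n} F^{(m)}(-a)\, g^{(2n-m)}(a)\,,
\]
because the derivative of the sum with respect to $a$ telescopes to
zero.  If $\ord_a F + \ord_{-a} g = 2n$, exactly one term of this sum is
non-zero.  The same is true of the sum defining $(F,g)$ if
$\deg F + \deg g = 2n$.  Hence, for all $a \in \CP^1$,
\begin{equation}
\label{eqn:orders}
  (F,g) = 0 \quad \Longrightarrow \quad
  \ord_a F + \ord_{-a} g \neq 2n\,.
\end{equation}

Take non-zero $f, g \in x$, and write $f = EF$.  Then
$(F,g) = [f,g] = 0$, and we are free to add a multiple of $z^n$ to $F$.

If $a \in \{0,\infty\}$, choose $F \in \VV$.  Then $F$ and $f$ involve
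the same monomials, so $\ord_a f + \ord_a g \neq 2n$ by
\eqref{eqn:orders}.  Now apply (D).

If $a \in \CC^\times$, choose $F$ with $F(-a) = 0$.  From
$f = zF'-nF$ we get $\ord_a f = \ord_a F - 1$.  Thus the orders of $x$
at $a$, and likewise at $-a$, are at most $2n-1$; and
$\ord_a f + \ord_{-a} g \neq 2n-1$ by \eqref{eqn:orders}.  Now apply (C).
\end{proof}

By Lemma~\ref{lem:types} and \eqref{eqn:multiplicity}, the Wronskian of
a point of $\Omega$ vanishes to even order at $0$, and to equal orders
at $a$ and $-a$.  So it is even, which is
Theorem~\ref{thm:main}(i).

The even polynomials in $\pol{2M}$ form a projective space $\PP^M$.  A
holomorphic map with finite fibres between complex manifolds of equal
dimension is open \cite[Chapter 3]{GR}.  Hence $\Wr : \Omega \to \PP^M$
is open, and, since $\Omega$ is compact, surjective.  Fix $\Gamma$ and
the signs $\epsilon_k$ as in Section~\ref{sec:background}, and put
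\[
  \calS := \{T \in \SYT(R) \mid x_T(t) \in \Omega
  \text{ for all } t \in \cDelta\}\,.
\]

\begin{lemma}
\label{lem:sheets}
For every $t \in \cDelta$, we have
$\Omega \cap X(\bolda(t)) = \{x_T(t) \mid T \in \calS\}$.  In
particular, $\calS$ is not empty.
\end{lemma}

\begin{proof}
Let $y \in \Omega \cap X(\bolda(t))$, and let $t^1, t^2, \dotsc$ be a
sequence in $\Delta$ tending to $t$.  By openness, $y$ is a limit of
points of $\Omega \cap X(\bolda(t^m))$.  By
Theorem~\ref{thm:labels}(a), after passing to a subsequence these points
are $x_U(t^m)$ for a single tableau $U$.  Then $y = x_U(t)$.

If $t \in \Delta$ and $y = x_T(t)$, then $U$ must be $T$.  As the
sequence was arbitrary, the closed subset
$\{t \in \Delta \mid x_T(t) \in \Omega\}$ of $\Delta$ is also open.
So if it is not empty, it is all of $\Delta$, and $T \in \calS$.
Returning to an arbitrary $t \in \cDelta$, we see that the tableau $U$
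above belongs to $\calS$.
\end{proof}

It remains to identify $\calS$.  Put $c := \psi^{-1}(0)$, so $c=0$ in
the diagonal case and $c = \gamma$ in the antidiagonal case.  A
\defn{shape of level $k$} will mean a double of size $2k$ if $c=0$, and
any partition of size $k$ inside $R$ if $c \neq 0$.

\begin{lemma}
\label{lem:split}
Let $y \in \Omega$ have Wronskian $(z^2-c^2)^k h(z)$, where $k \geq 1$
and $h(c) \neq 0$.  Let $\lambda := \lambda_c(y)$, and let
$\mu \subset \lambda$ be a shape of level $k-1$.  Fix a neighbourhood of
$y$ in $\Omega$.  For all sufficiently small $s \neq 0$, it contains at
least $|\SYT(\lambda/\mu)|$ points that have type $\mu$ at $c$ and
Wronskian
\[
  w_s(z) := (z^2-c^2)^{k-1}(z^2-c^2-s)\,h(z)\,.
\]
\end{lemma}

\begin{proof}
The variety $Y := \Omega \cap X_\mu(c)$ contains $y$, and its
components have dimension at least $M-k+1$.  For $c \neq 0$, this is
because $X_\mu(c)$ has codimension $k-1$ in the smooth variety $X$.  For
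$c=0$, let $\sigma$ be the strict partition of $k-1$ formed by the arm
lengths of $\mu$.  As the type at $0$ of a point of $\Omega$ is a
double, $Y$ is defined in $\Omega$ by
$\dim (x \cap z^{n+\sigma^i}\CC[z]) \geq i$ for each part $\sigma^i$.
This is a Schubert variety of $\LG$, irreducible of codimension
$|\sigma|$ \cite[Section 6]{Pra}.

The Wronski map sends $Y$ into the space $\PP^{M-k+1}$ of even
polynomials divisible by $(z^2-c^2)^{k-1}$.  The $w_s$ span a line in
this space, cut out by $M-k$ equations.  So the preimage of the line in
$Y$ contains a curve through $y$.  Parametrize a branch of this curve
injectively as $u \mapsto y_u$, with $u$ in a small disc and $y_0 = y$.
Then $\Wr(y_u;z) = w_{s(u)}(z)$ up to a scalar, where $s(u)$ is
holomorphic and $s(0)=0$.  It is not constant, because $\Wr$ is finite.
When $s(u) \neq 0$, the type of $y_u$ at $c$ contains $\mu$ and has size
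$|\mu|$ by \eqref{eqn:multiplicity}, so it equals $\mu$.

If $s(u)$ vanishes to order $m$ at $u=0$, it takes every small non-zero
value at $m$ distinct points near $0$.  So it suffices to show
$m \geq |\SYT(\lambda/\mu)|$.  This is trivial unless $c=0$ and
$\lambda/\mu$ consists of two non-adjacent boxes, and then we need
$m \geq 2$.  In this case
\[
  J(\mu) = K \cup \{i,j\}\,, \qquad
  J(\lambda) = K \cup \{i+1,j+1\}\,, \qquad i+1<j\,.
\]
Write $p_{ab}$ for the Pl\"ucker coordinate with index set
$K \cup \{a,b\}$, computed from a basis of $y_u$ that is holomorphic
in $u$.  These satisfy the three-term Pl\"ucker relation
\[
  p_{i,j}\;p_{i+1,j+1} = p_{i,j+1}\;p_{i+1,j} + p_{i,i+1}\;p_{j,j+1}\,.
\]
The coordinate $p_{i,i+1}$ vanishes for all $u$, since it belongs to a
partition of size less than $|\mu|$.  At $u=0$, where the type is
$\lambda$, we have $p_{i,j+1} = p_{i+1,j} = 0$ and
$p_{i+1,j+1} \neq 0$.  Hence $p_\mu = p_{i,j}$ vanishes to order at
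least $2$.  Finally, the coefficient of $z^{2k-2}$ in $\Wr(y_u;z)$ is
$q_\mu p_\mu$ by \eqref{eqn:plucker}, and in $w_{s(u)}(z)$ it is
$-s(u)h(0)$.  So $s(u)$ is a unit times $p_\mu$, and $m \geq 2$.
\end{proof}

\begin{example}
Take $n=2$ and $c=0$.  The span $y_u$ of $2z-u$ and $z^4+uz^3$ is
Lagrangian, with Wronskian $6z^2(z^2-\frac{1}{2}u^2)$.  Its type at $0$
is $(3,1)$ for $u=0$, and $(2)$ otherwise.  The two solutions of
$\frac12 u^2 = s$ match the two standard fillings of $(3,1)/(2)$.
\end{example}

By Lemma~\ref{lem:sheets}, what is left of the main theorem is the
following statement.

\begin{mainagain}[parts (ii) and (iii)]
Let $\calT := \DST(R)$ in the diagonal case, and $\calT := \AST(R)$ in
the antidiagonal case.  Then $\calS = \calT$.
\end{mainagain}

\begin{proof}
For $0 \leq k \leq M$, let $\Delta_k$ be the face of $\cDelta$ on which
\[
  0 = t_1 = \dots = t_k < t_{k+1} < \dots < t_M < L\,.
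\]
For $t \in \Delta_k$ we have $\psi\bolda(t) \in Z$, so
Theorem~\ref{thm:labels}(c) applies to $x_T(t)$.

We first show $\calS \subseteq \calT$.  Let $T \in \calS$ and
$t \in \Delta_k$.  In the diagonal case, the type of $x_T(t)$ at $0$ is
the shape of $T_{\leq 2k}$.  By Lemma~\ref{lem:types} this is a double
for every $k$, so $T \in \DST(R)$.  In the antidiagonal case, the types
of $x_T(t)$ at $\gamma$ and $-\gamma$ are the shape of $T_{\leq k}$ and
the rotated shape of $T_{>2M-k}$.  By Lemma~\ref{lem:types} these are
conjugate for every $k$, so $T \in \AST(R)$.

We now show $|\calS| \geq |\calT|$.  Put $\rho := R$ in the diagonal
case, and $\rho := (n,n-1,\dots,1)$ in the antidiagonal case.  This is a
shape of level $M$.  For $T \in \calT$, the subtableau
$T_{\leq|\rho|}$ has shape $\rho$ and determines $T$.  Indeed, if
$T \in \AST(R)$ has an entry $k \leq M$ in box $(i,j)$, then the box
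$(n+1-j,\,n+2-i)$ holds a larger entry and so is not weakly northwest
of $(i,j)$; this forces $i+j \leq n+1$.

Define numbers $N(\mu)$ by $N(\rho) := 1$ and, for
$\mu \subseteq \rho$ of level $k-1$,
\begin{equation}
\label{eqn:recursion}
  N(\mu) := \sum_\lambda |\SYT(\lambda/\mu)| \cdot N(\lambda)\,,
\end{equation}
where $\lambda$ runs over the shapes of level $k$ with
$\mu \subset \lambda \subseteq \rho$.  Then $N(\varnothing)$ counts the
standard tableaux of shape $\rho$ that grow through a shape of every
level.  Hence $N(\varnothing) \geq |\calT|$.

We claim that for each $k$ there is a point $t \in \Delta_k$ with this
property: for every $\lambda \subseteq \rho$ of level $k$, the fibre
$\Omega \cap X(\bolda(t))$ has at least $N(\lambda)$ points of type
$\lambda$ at $c$.  For $k=M$, take any $T \in \calS$.  Since
$T \in \calT$, the point $x_T(0,\dots,0) \in \Omega$ has type $\rho$ at
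$c$.  Suppose the claim holds for some $k \geq 1$.  The points of
$\Omega \cap X(\bolda(t))$ have Wronskian $(z^2-c^2)^k h(z)$, where
$h(z) = \prod_{l>k}(z^2-a_l^2)$ and $h(c) \neq 0$.  Choose disjoint
neighbourhoods of these finitely many points, and increase $t_k$ from
$0$ to a small positive value.  This moves $t$ into $\Delta_{k-1}$, and
changes the polynomial to $w_s$, with $s = a_k^2-c^2$ small and
non-zero.  By Lemma~\ref{lem:split}, each old point of type $\lambda$
gives at least $|\SYT(\lambda/\mu)|$ new points of type $\mu$ in its
neighbourhood.  In view of \eqref{eqn:recursion}, the claim holds for
$k-1$.

Taking $k=0$ and using Lemma~\ref{lem:sheets}, we obtain
$|\calS| \geq N(\varnothing) \geq |\calT|$.
\end{proof}


\section{Miscellaneous remarks}
\label{sec:remarks}

Purbhoo closes \cite{Pur-LG} by asking for a reason why any embedding of
$\LG$ should have even Wronskians.  The operator $E$ supplies one.  The
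form $(f,g)$ is the classical M\"obius-invariant form that defines the
orthogonal Grassmannian in \cite{Pur-OG}, evaluated on $f(-z)$ and
$g(z)$.  Let $x^\perp$ be the $(n{+}1)$-dimensional space orthogonal to
$x \in X$ under $(\cdot,\cdot)$.  By \eqref{eqn:orders}, the orders of
$x^\perp$ at $-a$ are the complement of $2n - J(\lambda_a(x))$ in
$\{0,\dots,2n\}$.  So the Wronskian of $x^\perp$ is $\Wr(x;-z)$, up to a
scalar.  If $x \subset \VV$, then $z^n \in x^\perp$, and reduction of
order gives
\[
  \Wr(z^n, F_1, \dots, F_n) = \Wr(EF_1, \dots, EF_n)\,.
\]
Thus $E$ takes $x^\perp$ back to an $n$-plane without changing its
Wronskian.  The map $x \mapsto E(x^\perp)$ on $\Gr(n,\VV)$ therefore
covers $z \mapsto -z$.  Since $E$ is skew-adjoint, this map is the
polarity of a symplectic form, and its fixed points are $\Omega$.  It
may be compared with the Lagrangian involution of $\Gr(n,\pol{2n-1})$,
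which Hein, Sottile and Zelenko \cite{HSZ} showed to preserve the
Wronskian.

We did not use the identity $|\DST(R)| = |\AST(R)|$, so it remains a
consequence of Theorem~\ref{thm:main}.  For either kind of circle, the
polynomials given by $\bolda(t)$, $t \in \Delta$, are Zariski dense in
$\PP^M$.  Hence both numbers equal the degree of
$\Wr : \Omega \to \PP^M$.

Finally, we have treated only the main theorem of \cite{Pur-LG}.  The
transversality theorem for $\LG$ in that paper is bypassed here, and we
have not reproved it, or the applications to folding and the branching
rule that use it.


\end{document}
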